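\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}

\newenvironment{claim}{\par\smallskip\noindent\underline{Claim:}\space}{}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\space}{\hfill $\blacksquare$\par\smallskip}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\title[Brown's problem on subfactor planar algebras]{Brown's problem on subfactor planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article disproves the subfactor extension, conjectured by Palcoux, of a nonvanishing problem of K.S. Brown. The Euler characteristic of an irreducible subfactor planar algebra can be any real number. It can vanish at depth $2$, and also for a composition of two subfactors with Boolean lattices. On the positive side, we prove a converse of the dual Ore's theorem, and deduce an exact combinatorial formula for the least number of irreducible components of a faithful representation of a finite group.
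\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a finite group and $\mu$ the M\"obius function of its subgroup lattice. The cosets of the proper subgroups of $G$ form a poset, whose reduced Euler characteristic is
$$-\sum_{H \subseteq G} \mu(H,G)\,|G:H|.$$
The problem of whether this integer is always nonzero goes back to K.S. Brown \cite[Question 4]{br}. The answer is positive for solvable groups, by a formula of Gasch\"utz \cite{ga2}. For arbitrary finite groups, Shareshian and Woodroofe \cite{sw} proved the weaker statement that the poset is not contractible.

The sum above involves only a lattice and some indices, and an irreducible finite index subfactor provides both. Its intermediate subfactors form a finite lattice \cite{wa}, which is the lattice $[e_1,\id]$ of biprojections of its planar algebra $\mathcal{P}$ \cite{bi}. Palcoux defined the \emph{Euler characteristic} of $\mathcal{P}$ as
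$$\chi(\mathcal{P}) := -\sum_{b \in [e_1,\id]} \mu(b,\id)\,|\id:b|.$$
Brown's problem is the case of the subfactor $(R \subseteq R \rtimes G)$, where $G$ acts outerly on the hyperfinite ${\rm II}_1$ factor $R$.

\begin{conjecture}[\cite{p3}, Conjecture 6.4] \label{conj}
Every irreducible subfactor planar algebra $\mathcal{P}$ satisfies $\chi(\mathcal{P}) \neq 0$.
\end{conjecture}

\noindent As explained in \cite{p2,p3}, this conjecture would imply Ore's theorem on subfactor planar algebras, the main result of \cite{p2}. This article shows that it is false, already for finite quantum groups.

\begin{theorem} \label{depth2intro}
There is an irreducible subfactor planar algebra of depth $2$ with $\chi(\mathcal{P})=0$. One can take $\mathcal{P} = \mathcal{P}(R^G \subseteq R)$ with
$$G = D_{10374} \times C_3^2 \times C_7^2 \times C_{13}.$$
\end{theorem}

\noindent Here $D_n$ and $C_n$ are the dihedral and cyclic groups of order $n$. This group is supersolvable, so the dual of $\mathcal{P}$ does satisfy Conjecture \ref{conj}. The example relies on an arithmetic coincidence. Beyond depth $2$, there is no constraint at all on the value of $\chi$.

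\begin{theorem} \label{mainintro}
There are irreducible subfactor planar algebras $\mathcal{P}_{x,y}$ of index $8x^2y^4$, for all real $x,y \ge 4$, having one and the same biprojection lattice, and such that
$$\chi(\mathcal{P}_{x,y}) = (x-1)^2(y-1)^4 \left[ 1 + 4\,\frac{x+1}{x-1} - 4\left(\frac{y+1}{y-1}\right)^2 \right].$$
Consequently $\chi$ takes every real value, and it vanishes on a continuum of pairwise non-isomorphic planar algebras.
\end{theorem}

\noindent Ore's theorem only needs the case of Conjecture \ref{conj} where $[e_1,\id]$ is Boolean. The next result gives counterexamples close to that case.

\begin{theorem} \label{boolintro}
There is an irreducible subfactor planar algebra with $\chi(\mathcal{P})=0$ such that $\mu(b,\id) = \pm 1$ for every biprojection $b$, and such that $[e_1,c]$ and $[c,\id]$ are both Boolean for some biprojection $c$.
\end{theorem}

The last two theorems come from one construction. A finite group $G$ permutes the tensor factors of a product $(N \subseteq M)$ of Temperley-Lieb-Jones subfactors, and we determine all the intermediate subfactors of $(N^G \subseteq M)$. The Euler characteristic turns out to be a sum over the subgroups of $G$, with weights depending continuously on the indices. The intermediate subfactors are found by a central sequence argument, in the spirit of Suzuki \cite{su}. The lattice of a general tensor product of subfactors was studied by Xu \cite{xu}; we prove directly the easy case that we need.

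Finally, we return to the group theoretic applications for which Conjecture \ref{conj} was designed. The papers \cite{p2,p3} bound from above the number of irreducible components needed for a faithful representation, using chains of subgroups. These bounds become equalities once the chain may start at any core-free subgroup. The terminology is recalled in Section \ref{appli}.

\begin{theorem} \label{exactintro}
Let $G$ be a nontrivial finite group. The least number of irreducible components of a faithful complex representation of $G$ equals the least length $\ell$ of a chain $H_0 < H_1 < \dots < H_{\ell} = G$ in which $H_0$ is core-free in $G$ and every $[H_i,H_{i+1}]$ is bottom Boolean.
\end{theorem}

This article does not settle Brown's original problem, nor its relative version for intervals of finite groups (see \cite{bp}). It does not settle the Boolean case of Conjecture \ref{conj} either, which is \cite[Conjecture 6.2]{p3}.

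\section{Basics on the M\"obius function}

We refer to \cite[Chapter 3]{sta} for this material. The \emph{M\"obius function} of a finite poset is determined by either of the relations
$$\sum_{c \in [a,b]} \mu(a,c) = \delta_{a,b}, \qquad \sum_{c \in [a,b]} \mu(c,b) = \delta_{a,b} \qquad (a \le b).$$
It is multiplicative on direct products. In a finite lattice with minimum $\hat{0}$ and maximum $\hat{1}$, we have $\mu(\hat{0},a)=0$ unless $a$ is a join of atoms. For the \emph{Boolean} lattice of subsets of an $n$-element set, $\mu(\hat{0},\hat{1}) = (-1)^n$. For a finite group $K$, the notation $\mu(1,K)$ refers to its subgroup lattice. If $p$ is prime then $\mu(1,C_p^j) = (-1)^j p^{j(j-1)/2}$.

\begin{definition} \label{semi}
Let a finite group $G$ act on a finite lattice $L$. For a subgroup $K$, let $L^K$ be the sublattice of $K$-fixed elements and $\mu_K$ its M\"obius function. Let $L \rtimes G$ be the set of pairs $(a,K)$, with $K$ a subgroup of $G$ and $a \in L^K$, ordered by
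$$(a,K) \le (a',K') \ \Leftrightarrow \ a \le a' \text{ and } K \supseteq K'.$$
Its maximum is $(\hat{1},1)$.
\end{definition}

\begin{lemma} \label{mobius}
In $L \rtimes G$ we have $\mu((a,K),(\hat{1},1)) = \mu(1,K)\,\mu_K(a,\hat{1})$.
\end{lemma}
\begin{proof}
We check the defining relation. If $K' \subseteq K$ then $a \in L^{K'}$. So the sum of the proposed values over all $(a',K') \ge (a,K)$ is
$$\sum_{K' \subseteq K} \mu(1,K') \sum_{a' \in L^{K'},\ a' \ge a} \mu_{K'}(a',\hat{1}) = \delta_{a,\hat{1}} \sum_{K' \subseteq K} \mu(1,K') = \delta_{a,\hat{1}}\,\delta_{K,1}. \qedhere$$
\end{proof}

\section{The dual Brown's problem on finite groups}

The subfactor $(R^G \subseteq R)$ is irreducible of depth $2$. By Galois correspondence \cite{nk}, its intermediate subfactors are the $R^A$ with $A$ a subgroup of $G$. This correspondence reverses the order, and $|R:R^A| = |A|$. Hence
$$\chi(\mathcal{P}(R^G \subseteq R)) = -Z(G), \quad \text{where} \quad Z(G) := \sum_{A \subseteq G} \mu(1,A)\,|A|.$$
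If $G_1$ and $G_2$ have coprime orders, the subgroup lattice of $G_1 \times G_2$ is the product of their subgroup lattices, so $Z(G_1 \times G_2) = Z(G_1)Z(G_2)$.

\begin{lemma} \label{abelian}
If $V$ is an abelian $p$-group of rank $a$, then $Z(V) = \prod_{i=1}^a (1-p^i)$.
\end{lemma}
\begin{proof}
Only the joins of atoms contribute, so we can assume $V = C_p^a$. Then the $q$-binomial theorem gives
$$Z(V) = \sum_{j=0}^a \binom{a}{j}_{\!p}\, p^{j(j-1)/2} (-p)^j = \prod_{i=1}^a (1-p^i). \qedhere$$
\end{proof}

The next proof uses a special case of the known formula for the M\"obius function of a solvable group \cite{kt}, which we verify directly.

\begin{proposition} \label{index2}
Let $V = V^+ \times V^-$ be an abelian group of odd order, and let $G = V \rtimes \langle t \rangle$, where the involution $t$ centralizes $V^+$ and inverts $V^-$. Then
$$Z(G) = Z(V) - 2\,|V^-|\,Z(V^+)\,Z(V^-).$$
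\end{proposition}
\begin{proof}
Since $|V|$ is odd, the involutions of $G$ are the $vt$ with $v \in V^-$, and the $t$-invariant subgroups of $V$ are the $U = U^+ \times U^-$ with $U^{\pm} \subseteq V^{\pm}$. A subgroup $A \not\subseteq V$ contains an involution, so it has the form $U \langle vt \rangle$, where $U = A \cap V$ is $t$-invariant. For a given $U$, these subgroups correspond bijectively to the cosets $vU^-$ in $V^-$.
\begin{claim}
For $A = U \langle vt \rangle$ we have $\mu(1,A) = -|U^-|\,\mu(1,U^+)\,\mu(1,U^-)$.
\end{claim}
\begin{claimproof}
We check that, with these values, $\sum_{B \subseteq A} \mu(1,B) = 0$. The subgroups $B \subseteq U$ contribute $\delta_{U,1}$. For each $t$-invariant $W \subseteq U$, there are $|U^-:W^-|$ subgroups $B \subseteq A$ with $B \not\subseteq V$ and $B \cap V = W$. Together they contribute
$$-\sum_{W^{+} \subseteq U^{+}} \sum_{W^{-} \subseteq U^{-}} |U^-:W^-|\,|W^-|\,\mu(1,W^+)\,\mu(1,W^-) = -|U^-|\,\delta_{U,1} = -\delta_{U,1}.$$
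So the total is zero.
\end{claimproof}
\noindent Therefore the subgroups not contained in $V$ contribute to $Z(G)$ the amount
$$-\sum_{U^+,\,U^-} |V^-:U^-|\,|U^-|\,\mu(1,U^+)\,\mu(1,U^-) \cdot 2\,|U^+|\,|U^-|,$$
which is $-2\,|V^-|\,Z(V^+)\,Z(V^-)$. The other subgroups contribute $Z(V)$.
\end{proof}

For a positive integer $k = \prod_p p^{a_p}$, let $E_k := \prod_p C_p^{a_p}$, and let $\sigma(k)$ be the sum of the divisors of $k$.

\begin{theorem} \label{sigma}
Let $m>1$ be odd, and assume that every prime divisor of $k$ divides $m$. Then
$$Z(D_{2m} \times E_k) = Z(C_m)\,Z(E_k)\,(\sigma(k) - 2m).$$
It is zero if and only if $\sigma(k) = 2m$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{index2} with $V^+ = E_k$ and $V^- = C_m$. For a prime $p$ dividing $m$, the Sylow $p$-subgroups of $V$, $V^+$ and $V^-$ have ranks $a_p+1$, $a_p$ and $1$. By Lemma \ref{abelian}, the numbers $Z(V^{\pm})$ are nonzero and
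$$\frac{Z(V)}{Z(V^+)Z(V^-)} = \prod_{p \mid m} \frac{1-p^{a_p+1}}{1-p} = \sigma(k). \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{depth2intro}]
Take $k = 3^2 \cdot 7^2 \cdot 13$ and $m = 3 \cdot 7 \cdot 13 \cdot 19 = 5187$. Then $\sigma(k) = 13 \cdot 57 \cdot 14 = 10374 = 2m$, so Theorem \ref{sigma} applies.
\end{proof}

\begin{remark}
Direct products with groups of coprime order give infinitely many counterexamples of depth $2$. There is no nilpotent one, because $Z(G) \equiv 1 \pmod p$ for a $p$-group $G$. Note also that for $k>1$ odd, $Z(D_{2k} \times E_k)=0$ if and only if $k$ is a perfect number. So a list of all the counterexamples would have to decide the existence of odd perfect numbers.
\end{remark}

\section{Intermediate subfactors and fixed points} \label{fixed}

We use the notation of \cite[Section 4]{p2}. For an irreducible finite index ${\rm II}_1$ subfactor $(N \subseteq M)$, let $\mathcal{L}(N \subseteq M)$ be its lattice of intermediate subfactors. By \cite{bi}, sending $P$ to its Jones projection $b$ identifies this lattice with $[e_1,\id]$, and $|\id:b| = |M:P|$. We write $\chi(N \subseteq M)$ for the Euler characteristic of the planar algebra.

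\begin{definition} \label{rigid}
The subfactor $(N \subseteq M)$ is called \emph{rigid} if, for every $P \in \mathcal{L}(N \subseteq M)$, the inclusion is the only normal $\star$-homomorphism $P \to M$ fixing $N$ pointwise.
\end{definition}

Throughout this section, $G$ is a nontrivial finite group. We realize $R$ as the infinite tensor product $\bigotimes_{n \ge 1} B(\ell^2 G)$, where $G$ acts on each factor by conjugation with the left regular representation. Let $p_{g,n}$ be the projection onto the basis vector $g$ in the $n$-th factor. Then
$$\sum_{g \in G} p_{g,n} = 1 \quad \text{and} \quad h(p_{g,n}) = p_{hg,n}.$$
Let $(N_0 \subseteq M_0)$ be an irreducible finite index ${\rm II}_1$ subfactor, and let $G$ act on $M_0$ preserving $N_0$. We give
$$N := N_0 \otimes R \ \subseteq \ M := M_0 \otimes R$$
the diagonal action. Then $G$ acts on $L := \mathcal{L}(N \subseteq M)$.

\begin{theorem} \label{galois}
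The subfactor $(N^G \subseteq M)$ is irreducible of finite index. If $(N \subseteq M)$ is rigid, then $(P,K) \mapsto P^K$ is an isomorphism of posets from $L \rtimes G$ onto $\mathcal{L}(N^G \subseteq M)$, and $|M:P^K| = |K|\,|M:P|$.
\end{theorem}
\begin{proof}
Let $\tilde{M} = \ell^{\infty}(G,M)$, with the trace obtained by averaging over $G$, and with the action
$$(g \cdot f)(h) = g(f(g^{-1}h)).$$
We regard $M$ as the subalgebra of constant functions; this inclusion is equivariant. The formula $\iota(a)(g) = g(a)$ defines an isomorphism $\iota: M \to \tilde{M}^G$, and $\iota(a) = a$ for $a \in M^G$.

Fix a free ultrafilter $\omega$ on $\mathbb{N}$, and define a map into the tracial ultrapower by
$$\Phi: \tilde{M} \to \tilde{M}^{\omega}, \qquad \Phi(f) = \Big( \sum_{g \in G} (g \cdot f)\,p_{g,n} \Big)_n.$$
The sequences $(p_{g,n})_n$ are central in $\tilde{M}$, and $\tr(f p_{g,n})$ tends to $\tr(f)/|G|$. So $\Phi$ is a trace-preserving unital $\star$-homomorphism, hence normal and injective. Each term of the sequence is fixed by $G$. Thus
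\begin{equation} \label{phi}
\Phi(N) \subseteq (N^G)^{\omega}, \qquad \Phi(f) = f \ \text{ for } f \in \tilde{M}^G.
\end{equation}
The rest of the proof consists of three claims.

\begin{claim}
We have $(N^G)' \cap M = \mathbb{C}$, and $|P:P^K| = |K|$ for every $(P,K) \in L \rtimes G$.
\end{claim}
\begin{claimproof}
Let $a \in (N^G)' \cap M$. Then $\iota(a)$ commutes with $N^G$, hence with $(N^G)^{\omega}$. By (\ref{phi}), $\Phi(\iota(a))$ commutes with $\Phi(N)$, so $\iota(a)$ commutes with $N$. Evaluating at $1 \in G$ gives $a \in N' \cap M = \mathbb{C}$.

Suppose that $k \in K$ acts on $P$ as conjugation by a unitary of $P$. This unitary commutes with $N^G$, so it is a scalar. Then $k$ acts trivially on $R$, so $k=1$. Thus $K$ acts outerly on $P$, and $|P:P^K| = |K|$ by \cite{jo2}.
\end{claimproof}

\begin{claim}
We have $P_1^{K_1} \subseteq P_2^{K_2}$ if and only if $(P_1,K_1) \le (P_2,K_2)$.
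\end{claim}
\begin{claimproof}
The ``if'' part is clear. For any $(P,K) \in L \rtimes G$, the factor $P^K \vee N$ is $K$-invariant, lies in $P$, and has fixed-point algebra $P^K$. By the previous claim, $P^K$ has index $|K|$ in both, so $P^K \vee N = P$. Hence $P_1^{K_1} \subseteq P_2^{K_2}$ implies $P_1 \subseteq P_2$. Intersecting with $N$, it also implies $N^{K_1} \subseteq N^{K_2}$, so $K_1 \supseteq K_2$ by Galois correspondence.
\end{claimproof}

\begin{claim}
If $(N \subseteq M)$ is rigid, then every $Q \in \mathcal{L}(N^G \subseteq M)$ is some $P^K$.
\end{claim}
\begin{claimproof}
Let $\tilde{Q} \subseteq \tilde{M}$ be the von Neumann algebra generated by $\iota(Q)$ and $N$. It is $G$-invariant. By (\ref{phi}) and normality, $\Phi(\tilde{Q}) \subseteq \iota(Q)^{\omega}$. So a fixed element $f = \Phi(f)$ of $\tilde{Q}$ belongs to $\iota(Q)^{\omega} \cap \tilde{M} = \iota(Q)$. This proves that
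$$\tilde{Q}^G = \iota(Q).$$

The center of $\tilde{Q}$ is a unital $\star$-subalgebra of $N' \cap \tilde{M} = \ell^{\infty}(G)$, invariant under left translations. It is therefore $\ell^{\infty}(G/K)$ for some subgroup $K$. Let $z$ be the indicator function of $K$. Then $z\tilde{Q}$ is a factor, so for $k \in K$ the evaluation map $\ev_k: z\tilde{Q} \to M$ is injective. Put $P = \ev_1(z\tilde{Q})$, which belongs to $L$. The map $\ev_k \circ \ev_1^{-1}: P \to M$ fixes $N$ pointwise, so by rigidity it is the inclusion. In other words, $z\tilde{Q} = zP$. Since $K$ fixes $z$, it preserves $P$.

If $a \in Q$ then $z\iota(a) \in zP$, which means that $a \in P^K$. Conversely, if $a \in P^K$ then $za \in \tilde{Q}$, and
$$\iota(a) = \sum_{gK \in G/K} g \cdot (za) \in \tilde{Q}^G = \iota(Q).$$
Hence $Q = P^K$.
\end{claimproof}
\noindent The formula for $|M:P^K|$ follows from the multiplicativity of the index.
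\end{proof}

\begin{corollary} \label{formula}
If $(N \subseteq M)$ is rigid, then
$$\chi(N^G \subseteq M) = -\sum_{K \subseteq G} \mu(1,K)\,|K| \sum_{P \in L^K} \mu_K(P,M)\,|M:P|.$$
\end{corollary}
\begin{proof}
Combine Theorem \ref{galois} with Lemma \ref{mobius}.
\end{proof}

\section{Brown's problem on subfactor planar algebras}

By a theorem of Popa \cite{po}, for every real $y \ge 4$ there is an irreducible ${\rm II}_1$ subfactor of index $y$ whose standard invariant is Temperley-Lieb-Jones. We only use that its $2$-box space has dimension $2$. For an integer $y \ge 3$, the hyperfinite subfactor $(R \rtimes S_{y-1} \subseteq R \rtimes S_y)$ has the same property.

Let $G$ be a nontrivial finite group and $I$ a finite $G$-set. For each $i \in I$, choose an irreducible subfactor $(N_i \subseteq M_i)$ of index $y_i > 2$ with a $2$-dimensional $2$-box space, making the same choice along each $G$-orbit. For $S \subseteq I$, put
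$$P_S := \bigotimes_{i \in S} M_i \otimes \bigotimes_{i \notin S} N_i \otimes R, \qquad N := P_{\emptyset}, \qquad M := P_I.$$
The group $G$ permutes the factors indexed by $I$ and acts on $R$ as before. So we are in the setting of Section \ref{fixed}, and $g(P_S) = P_{gS}$.

\begin{lemma} \label{tensor}
The intermediate subfactors of $(N \subseteq M)$ are the $P_S$ with $S \subseteq I$. Moreover, $(N \subseteq M)$ is rigid.
\end{lemma}
\begin{proof}
The $2$-box space of $(N_i \subseteq M_i)$ has minimal projections $e_1$ and $f = \id - e_1$. Put $\delta = y_i^{1/2}$. The coproduct satisfies $a * e_1 = e_1 * a = \delta^{-1}a$ and $\id * \id = \delta \id$, so
$$f * f = (\delta - 2\delta^{-1})\id + \delta^{-1}e_1.$$
This operator is invertible because $\delta^2 > 2$.

The $2$-box space $\mathcal{P}_{2,+}$ of $(N \subseteq M)$ is the tensor product of these spaces, with product and coproduct computed factorwise. So it is abelian. Its minimal projections are the $f_T$ with $T \subseteq I$, having $f$ at the places in $T$ and $e_1$ elsewhere. By the computation above, the range projection of $f_T * f_T$ is the Jones projection $b_T$ of $P_T$.

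Let $P$ be an intermediate subfactor and $b$ its biprojection. Let $S$ be the union of the sets $T$ with $f_T \le b$. The coproduct of two subprojections of a biprojection has its range under that biprojection (see \cite{li}, or \cite[Theorem 4.4 and Lemma 4.7]{p2}). Hence $b_T \le b$ for each such $T$, so $P_S \subseteq P$. On the other hand, $b$ is the sum of these $f_T$, so $b \le b_S$. Thus $P = P_S$.

Now let $\theta: P_S \to M$ be a normal $\star$-homomorphism fixing $N$ pointwise. It preserves the trace, because $P_S$ is a factor. So it defines an $N$-$N$-bimodular partial isometry of $L^2(M)$ with initial projection $b_S$. This is an element of the abelian algebra $\mathcal{P}_{2,+}$. Therefore, for each $i \in S$, there is a scalar $c$ of modulus $1$ such that
$$\theta(a) = E_N(a) + c\,(a - E_N(a)) \quad \text{for all } a \in P_{\{i\}},$$
where $E_N$ is the trace-preserving conditional expectation onto $N$. As $\theta$ preserves adjoints, $c = \pm 1$. If $c=-1$, then $\theta$ restricts to an automorphism of $P_{\{i\}}$ of order $2$ with fixed-point algebra $N$. It is outer by irreducibility, so $y_i = 2$, a contradiction. Hence $\theta$ is the identity on $N$ and on each $P_{\{i\}}$ with $i \in S$, and these algebras generate $P_S$.
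\end{proof}

For a subgroup $K$, let $I/K$ be the set of $K$-orbits in $I$. For an orbit $o$, let $y_o$ be the common value of the $y_i$ with $i \in o$.

\begin{theorem} \label{main}
The subfactor $(N^G \subseteq M)$ is irreducible of index $|G|\prod_i y_i$. Its intermediate subfactors are the $(P_S)^K$, where $K$ is a subgroup of $G$ and $S$ is a $K$-invariant subset of $I$. Their lattice depends only on the $G$-set $I$, and
$$\chi(N^G \subseteq M) = -\sum_{K \subseteq G} \mu(1,K)\,|K| \prod_{o \in I/K} \big(1-y_o^{|o|}\big).$$
\end{theorem}
\begin{proof}
The first statements follow from Theorem \ref{galois} and Lemma \ref{tensor}. The lattice $L^K$ is the Boolean lattice of unions of $K$-orbits. If $I \setminus S$ is the union of the set $J$ of orbits, then
$$\mu_K(P_S,M) = (-1)^{|J|} \quad \text{and} \quad |M:P_S| = \prod_{o \in J} y_o^{|o|}.$$
Now sum over all $J \subseteq I/K$ in Corollary \ref{formula}.
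\end{proof}

\begin{proof}[Proof of Theorem \ref{mainintro}]
Take $G = D_8$. Let $V_1,V_2$ be its two Klein four-subgroups, and $C = V_1 \cap V_2$ its center. Let
$$I = G/V_1 \sqcup G/V_2 \sqcup G/V_2,$$
with index $x$ on the first orbit and index $y$ on the two others. Let $\mathcal{P}_{x,y}$ be the planar algebra of $(N^G \subseteq M)$.

The number $\mu(1,K)|K|$ equals $1$ for $K=1$, $-2$ for the five subgroups of order $2$, and $8$ for $V_1$ and $V_2$. It is zero for the cyclic subgroup of order $4$ and for $G$. The nonzero terms of Theorem \ref{main} are grouped as follows.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{subgroups } K & \sum \mu(1,K)|K| & \prod_o (1-y_o^{|o|}) \\ \hline
K \subseteq C & 1-2=-1 & (1-x)^2(1-y)^4 \\
K \subseteq V_1,\ K \not\subseteq C & -2-2+8=4 & (1-x)^2(1-y^2)^2 \\
K \subseteq V_2,\ K \not\subseteq C & -2-2+8=4 & (1-x^2)(1-y)^4
\end{array}$$
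This gives the stated formula.

For $y=4$ and $x \to \infty$, the bracket tends to $5 - 100/9 < 0$, so $\chi \to -\infty$. For $x=4$ and $y \to \infty$, it tends to $11/3$, so $\chi \to +\infty$. By continuity, $\chi$ takes every real value on $[4,\infty)^2$. Finally, $\chi(\mathcal{P}_{x,y})=0$ if and only if
$$\frac{x+1}{x-1} = \left(\frac{y+1}{y-1}\right)^2 - \frac{1}{4}.$$
For $y \in [7,17]$, the right side lies in $[65/64,\,55/36] \subset (1,\,5/3)$, so there is a unique solution $x>4$. This solution increases with $y$. Hence the corresponding planar algebras have pairwise distinct indices.
\end{proof}

\begin{remark}
The formula also holds for $(x,y) = (3,5)$, using the symmetric groups, and there the bracket is $1+8-9=0$. This is a hyperfinite counterexample of index $45000$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{boolintro}]
Take $G = C_{30}$. Let $I$ consist of $2n$ copies of each of $G/C_2$, $G/C_3$ and $G/C_5$, with the same index $y \ge 4$ everywhere. Let $c$ be the biprojection of $N$ in $(N^G \subseteq M)$. The interval $[e_1,c]$ is Boolean by Galois correspondence, and $[c,\id]$ is Boolean by Lemma \ref{tensor}. By Lemma \ref{mobius}, $\mu(b,\id) = \pm 1$ for every $b$. It remains to choose $n$ and $y$.

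On $G/C_p$, a subgroup $K$ has $30/(pd)$ orbits, each of size $d = |KC_p:C_p|$. Since the number of copies is even, Theorem \ref{main} reads $\chi = -(y-1)^{|I|}F_n(y)$, where
$$F_n(y) = \sum_{K \subseteq G} \mu(1,K)\,|K| \prod_{p \in \{2,3,5\}} w_{K,p}, \qquad w_{K,p} = \left( \frac{1-y^{-d}}{(1-y^{-1})^d} \right)^{60n/(pd)}.$$
For fixed $n$ and $y \to \infty$, every $w_{K,p}$ tends to $1$, so
$$F_n(y) \to (1-2)(1-3)(1-5) = -8.$$
Now take $y=n$ and let $n \to \infty$. If $K \subseteq C_p$ then $w_{K,p} = 1$. Otherwise $d \ge 2$, and $w_{K,p}$ tends to $e^{60/p}$. Therefore
$$F_n(n) \to 1 - 2e^{32} - 3e^{42} - 5e^{50} + (6+10+15-30)\,e^{62} > 0.$$
So for $n$ large enough, the continuous function $F_n$ has a zero $y > n$.
\end{proof}

\section{A converse in finite group theory} \label{appli}

All the representations in this section are complex. A subgroup $H$ of a finite group $G$ is \emph{core-free} if it contains no nontrivial normal subgroup of $G$. The interval $[H,G]$ is \emph{bottom Boolean} if $[H,J]$ is Boolean, where $J$ is the join of the atoms of $[H,G]$. Its \emph{dual Euler totient} is
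$$\hat{\varphi}(H,G) := \sum_{K \in [H,G]} \mu(H,K)\,|G:K|.$$
We need the dual Ore's theorem, in the following form.

\begin{theorem}[\cite{p2}, Corollary 6.10, and \cite{p3}, Corollary 7.10] \label{dualore}
If $[H,G]$ is bottom Boolean, or if $\hat{\varphi}(H,G) \neq 0$, then $G$ has an irreducible representation $V$ such that $H$ is the pointwise stabilizer of $V^H$. In particular, the kernel of $V$ is contained in $H$.
\end{theorem}

\noindent When $H$ is core-free, this produces a faithful irreducible representation. Palcoux asked whether the converse holds for the dual Euler totient \cite[Question 7.16]{p3}. It holds for both criteria. As in the classical criterion of Gasch\"utz \cite{ga1}, the proof works inside the socle.

\begin{proposition} \label{converse}
Let $G$ be a nontrivial finite group with a faithful irreducible representation $V$. Then there is a core-free subgroup $H$ such that $[H,G]$ is bottom Boolean and $\hat{\varphi}(H,G) > 0$.
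\end{proposition}
\begin{proof}
Let $S$ be the socle of $G$, and $A$ the product of the abelian minimal normal subgroups. Write $S = S_1 \times \dots \times S_n$, where each $S_j$ is either a nontrivial Sylow subgroup of $A$ or a nonabelian minimal normal subgroup of $G$. Each $S_j$ is normal in $G$.

Let $B$ be the kernel of a one-dimensional component of the restriction of $V$ to $A$. A normal subgroup of $G$ contained in $B$ fixes a nonzero vector of $V$. By irreducibility it acts trivially on $V$, so it is trivial. Thus $B$ is core-free.

If $S_j$ is abelian, put $D_j = B \cap S_j$. It has prime index in $S_j$, because $S_j$ is elementary abelian and not contained in $B$. If $S_j$ is nonabelian, let $D_j$ be the normalizer in $S_j$ of a nontrivial Sylow subgroup $Y_j$ of $S_j$. It is a proper subgroup of $S_j$. The group $D = \prod_j D_j$ satisfies $D \cap A = B$, and contains no minimal normal subgroup of $G$. So we can choose $H$ maximal among the core-free subgroups containing $D$.

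\begin{claim}
Every $X \in [D,S]$ is the product of the groups $X \cap S_j$.
\end{claim}
\begin{claimproof}
Let $S_j$ be nonabelian. Then $Y_j$ is a Sylow subgroup of the normal subgroup $X \cap S_j$ of $X$. By the Frattini argument, $X = (X \cap S_j)N_X(Y_j)$. The projection of $N_X(Y_j)$ to $S_j$ lies in $D_j \subseteq X$, so $X$ contains its own projection to $S_j$. It follows that $X$ is the product of $X \cap A$ with these groups $X \cap S_j$. Finally, $X \cap A$ is the product of its Sylow subgroups.
\end{claimproof}

\begin{claim}
Every subgroup $K \supsetneq H$ contains some $S_j$.
\end{claim}
\begin{claimproof}
By the choice of $H$, the group $K$ contains a minimal normal subgroup $W$ of $G$. If $W$ is nonabelian, it is some $S_j$. Otherwise $W$ lies in an abelian $S_j$ but not in $D_j$, so $S_j = WD_j \subseteq K$.
\end{claimproof}

\begin{claim}
If $K \in [H,HS]$, then each $K \cap S_j$ is either $H \cap S_j$ or $S_j$.
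\end{claim}
\begin{claimproof}
Assume that $K \cap S_j \neq H \cap S_j$. By the second claim, the group $K' = H(K \cap S_j)$ contains some $S_i$. But $K' \cap S = (H \cap S)(K \cap S_j)$. So for $i \neq j$, the first claim gives $K' \cap S_i = H \cap S_i \neq S_i$. Hence $i=j$.
\end{claimproof}

Any $K \in [H,HS]$ equals $H(K \cap S)$. By the first and third claims, the map $J \mapsto H\prod_{j \in J} S_j$ is an isomorphism from the lattice of subsets of $\{1,\dots,n\}$ onto $[H,HS]$. By the second claim, the atoms of $[H,G]$ are exactly the $HS_j$, and their join is $HS$. So $[H,G]$ is bottom Boolean, and
$$\hat{\varphi}(H,G) = |G:H| \prod_{j=1}^n \left(1 - \frac{1}{|S_j : H \cap S_j|}\right) > 0. \qedhere$$
\end{proof}

The following statement contains Theorem \ref{exactintro}.

\begin{theorem} \label{exact}
Let $G$ be a nontrivial finite group. Consider the chains $H_0 < H_1 < \dots < H_{\ell} = G$ with $H_0$ core-free in $G$. The following numbers are equal:
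\begin{itemize}
\item[(1)] the least number $r$ of irreducible components of a faithful representation of $G$,
\item[(2)] the least length of such a chain with every $[H_i,H_{i+1}]$ bottom Boolean,
\item[(3)] the least length of such a chain with every $\hat{\varphi}(H_i,H_{i+1})$ nonzero.
\end{itemize}
\end{theorem}
\begin{proof}
Take a chain of length $\ell$ as in (2) or (3). By Theorem \ref{dualore}, each $H_{i+1}$ has an irreducible representation $W_i$ with kernel in $H_i$. Choose an irreducible representation $V_i$ of $G$ whose restriction to $H_{i+1}$ contains $W_i$, and let $C$ be the kernel of $\bigoplus_i V_i$. If $C \subseteq H_{i+1}$ then $C \subseteq H_i$. So $C \subseteq H_0$, and $C=1$. Thus $r \le \ell$.

Conversely, let $V_1 \oplus \dots \oplus V_r$ be faithful, with each $V_i$ irreducible. We build subgroups $G = G_0 \supseteq G_1 \supseteq \dots \supseteq G_r$. Given $G_{i-1}$, let $K_i$ be the kernel of an irreducible component of the restriction of $V_i$ to $G_{i-1}$. If $K_i = G_{i-1}$, put $G_i = G_{i-1}$. Otherwise apply Proposition \ref{converse} to $G_{i-1}/K_i$, and let $G_i$ be the preimage of the subgroup obtained. Then $[G_i,G_{i-1}]$ is bottom Boolean with nonzero dual Euler totient. In both cases, every normal subgroup of $G_{i-1}$ contained in $G_i$ lies in $K_i$.

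Let $C$ be a normal subgroup of $G$ contained in $G_r$. For every $i$ it lies in $K_i$, so it fixes a nonzero vector of $V_i$, and therefore acts trivially on $V_i$. By faithfulness $C=1$, so $G_r$ is core-free in $G$. After removing repetitions, we get a chain of length at most $r$ satisfying the conditions of both (2) and (3).
\end{proof}

\end{document}
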